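\documentclass[10pt]{amsart}
\usepackage{amssymb,latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\newtheorem*{TC}{Theorem C}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\He}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\pol}{\mathrm{pol}}

\begin{document}

\title[Stability of Prendergast's field]{Nonlinear axisymmetric stability of Prendergast's magnetic equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Prendergast's field (1956) is an explicit, compactly supported magnetohydrostatic equilibrium, used as a model of magnetic stars and of magnetic bubbles. We prove that it is nonlinearly stable under axisymmetric perturbations, up to translations. For ideal MHD in $\R^3$ the stability holds in the energy norm, with a power rate. With resistivity $\eta$ it holds, uniformly in the viscosity, up to times of order $1/\eta$, and this order is optimal. For a self-gravitating fluid sphere with a free boundary it holds at every field strength. These results follow from a sharp inequality between energy, helicity and poloidal flux, which we reduce to Nash's inequality in five dimensions.
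\end{abstract}
\maketitle

\section{Introduction}

We study the long time behavior of axisymmetric solutions of the initial value problem (IVP) for the incompressible magnetohydrodynamic (MHD) equations
\begin{equation}\label{MHD}
\begin{cases}
\partial_t u+u\cdot\nabla u+\nabla P=B\cdot\nabla B+\nu\Delta u,\qquad x\in\R^3,\ t>0,\\
\partial_t B=\curl(u\times B)+\eta\Delta B,\qquad \dv u=\dv B=0,\\
(u,B)(x,0)=(u_0,B_0)(x),
\end{cases}
\end{equation}
where $\nu\geq0$ is the viscosity and $\eta\geq0$ the resistivity. The case $\nu=\eta=0$ is called ideal. We use cylindrical coordinates $(r,\theta,z)$ and write
$$
K=re_\theta=(-x_2,x_1,0),\qquad \tau_sf(r,z)=f(r,z-s).
$$

In \cite{Pr} Prendergast found a static solution of the ideal equations whose magnetic field is confined to a ball and carries no surface current. Let $\mu=5.76\ldots$ be the first positive zero of the Bessel function $J_{5/2}$, and set
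\begin{equation}\label{phistar}
Y(\rho)=\frac{\sin\rho-\rho\cos\rho}{\rho^3},\qquad
\varphi_*(x)=
\begin{cases}
1-Y(|x|)/Y(\mu),&|x|\leq\mu,\\
0,&|x|\geq\mu .
\end{cases}
\end{equation}
In suitable units, Prendergast's field is
\begin{equation}\label{Bstar}
B_*=\curl(\varphi_*K)+\varphi_*K.
\end{equation}
It is Lipschitz continuous, and with $\psi_*=r^2\varphi_*$ it satisfies
\begin{equation}\label{static}
\curl B_*\times B_*=-\nabla\psi_*,\qquad \dv B_*=0\qquad\text{in }\R^3 .
\end{equation}
Read as a velocity field, it is the member with zero speed of the family of spherical vortices of Hicks and Moffatt \cite{Mo}.

Purely toroidal and purely poloidal stellar fields are subject to well known instabilities (see \cite{Ta}, \cite{MaTa}), and $B_*$ is the classical example in which the two components are expected to stabilize each other. Its stability has been examined many times. In \cite{DuMa}, following the variational approach of Woltjer \cite{Wo1}, \cite{Wo2}, equilibria of this type were derived as constrained critical points of the energy, and in \cite{DuBrMa} they were found to be stable in simulations. In \cite{GoBrLy} the same field, surrounded by unmagnetized plasma, was proposed as a model of cavities in galaxy clusters and was again found to be numerically stable. In \cite{Gr} numerical evidence was given for the stability of related free floating bubbles. On the other hand, the simulations in \cite{Ka} show a resistive instability of $B_*$ in a ball, and a slow three dimensional instability is reported in \cite{MoLy}.

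The closest rigorous result is due to Abe. It concerns Chandrasekhar's explicit force-free field $U_C$, which tends to a non-zero constant vector at infinity. We quote it in abridged form, as it will not be used below.

\begin{TA}$($\cite{Ab}$)$
For every $\epsilon>0$ there is $\delta>0$ with the following property. If the data are axisymmetric, $\|u_0\|_2+\|B_0-U_C\|_2\leq\delta$, and the generalized magnetic helicity of $B_0$ is within $\delta$ of that of $U_C$, then there is a weak ideal limit $(u,B)$ of axisymmetric Leray--Hopf solutions of \eqref{MHD} such that
$$
\|u(t)\|_2+\inf_{s\in\R}\|B(t)-\tau_sU_C\|_2\leq\epsilon\qquad\text{for a.e. }t>0 .
$$
\end{TA}

\underline{Remarks}: (a) The field $U_C$ has infinite energy and is held together by the uniform field at infinity. Prendergast's field is held together by the fluid pressure alone.

(b) Minimizing the energy at fixed helicity, as in \cite{Wo1}, gives nothing in $\R^3$, since dilations show that the infimum is zero. A second constraint is needed to prevent the field from spreading.
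\vskip.1in

To describe this constraint, we associate with an axisymmetric divergence free field $B\in L^2(\R^3)$ its flux function $\psi(r,z)=\int_0^rB_z(r',z)\,r'dr'$. Let $X$ be the space of those fields for which
$$
\|B\|_X=\|B\|_{L^2(\R^3)}+\|\psi\|_{L^1(\R^3)}<\infty .
$$
On $X$ we consider the functionals
\begin{equation}\label{HMI}
\He(B)=2\int\frac{\psi B_\theta}{r}\,dx,\qquad M(B)=\int|\psi|\,dx,\qquad I(B)=\int\psi\,dx .
\end{equation}
The first is the magnetic helicity $\int A\cdot B\,dx$, $\curl A=B$. All three are conserved by smooth ideal flows. We shall see that
\begin{equation}\label{values}
\|B_*\|_2^2=6m,\quad \He(B_*)=7m,\quad M(B_*)=I(B_*)=m,\qquad m=\frac{8\pi\mu^5}{15}.
\end{equation}

\underline{Question 1}: Is the critical point $B_*$ a true minimizer of the energy?
\vskip.1in

Our first result says that it is a global minimizer, unique up to the symmetries and non-degenerate.

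\begin{theorem}\label{T1}
There is $c>0$ such that for every $B\in X$
\begin{equation}\label{main}
\F(B):=\|B\|_2^2-\He(B)+\frac{M(B)^2}{m}\ \geq\ c\,\inf_{s\in\R}\Big\|B-\frac{I(B)}{m}\,\tau_sB_*\Big\|_X^2 .
\end{equation}
Moreover, $\F(B)=0$ if and only if $B=\alpha\,\tau_sB_*$ for some $\alpha,s\in\R$.
\end{theorem}

\underline{Remarks}: (a) Applying \eqref{main} to $B(\cdot/\lambda)$ and to its mirror image gives $\|B\|_2^2\geq\lambda|\He(B)|-\lambda^7M(B)^2/m$ for all $\lambda>0$. The best choice of $\lambda$ yields the sharp inequality
\begin{equation}\label{sharp}
\Big(\frac{|\He(B)|}{7}\Big)^7\leq\frac{M(B)^2}{m}\Big(\frac{\|B\|_2^2}{6}\Big)^6 .
\end{equation}
Equality holds only for multiples of $B_*$, up to dilations, translations and reflection.

(b) Regarded as a radial function on $\R^5$, the profile $\varphi_*$ is the optimizer of Nash's inequality found by Carlen and Loss \cite{CaLo}. This observation is the basis of the paper. The passage to five dimensions is classical for vortex rings (see \cite{Ni}, \cite{AmFr}). To obtain the remainder in \eqref{main} we follow the scheme of Bianchi and Egnell \cite{BiEg}. Stability estimates for Gagliardo--Nirenberg inequalities with compactly supported extremals are the subject of the recent preprint \cite{GNS}. We prove directly the scalar estimate that we need, and claim no priority for it.
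\vskip.1in

\underline{Question 2}: Is $B_*$ stable under the ideal flow?
\vskip.1in

In the axisymmetric class the answer is affirmative, and the perturbation only has to be small in the energy norm.

\begin{theorem}\label{T2}
There is an absolute constant $C$ such that the following holds. Let $(u,B)\in L^\infty([0,T]:L^2\cap W^{1,\infty})$ be an axisymmetric solution of \eqref{MHD} with $\nu=\eta=0$. If $\|u_0\|_2+\|B_0-B_*\|_2\leq\delta$ with $0<\delta\leq1$, then
\begin{equation}\label{ideal}
\|u(t)\|_2^2+\inf_{s\in\R}\|B(t)-\tau_sB_*\|_2^2\leq C\delta,\qquad\forall\,t\in[0,T].
\end{equation}
\end{theorem}

\underline{Remarks}: (a) The constant does not depend on $T$ or on the Lipschitz norm of the solution. We know of no earlier proof of the nonlinear stability of $B_*$ in $\R^3$.

(b) No decay beyond $L^2$ and no condition on the helicity are imposed. The integrals in \eqref{HMI} need not converge for $B_0$.
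\vskip.1in

Theorem \ref{T2} applies as long as the solution stays Lipschitz, so it does not account for reconnection. In view of \cite{Ka}, one is led to the next question.
\vskip.1in

\underline{Question 3}: Can a small resistivity destroy $B_*$ before the Ohmic time $1/\eta$?
\vskip.1in

For $\nu,\eta\geq0$, by a Leray--Hopf solution we mean a weak solution $(u,B)\in L^\infty([0,T]:L^2)\cap L^2([0,T]:H^1)$ of \eqref{MHD}, weakly continuous in $L^2$, such that for all $t\in[0,T]$
\begin{equation}\label{energy}
\|u(t)\|_2^2+\|B(t)\|_2^2+2\int_0^t\big(\nu\|\nabla u\|_2^2+\eta\|\nabla B\|_2^2\big)dt'\leq\|u_0\|_2^2+\|B_0\|_2^2 .
\end{equation}
If $\nu,\eta>0$, all axisymmetric divergence free data in $L^2$ have a global axisymmetric solution of this kind (see \cite{DuLi}, \cite{Ab}).

\begin{theorem}\label{T3}
There is an absolute constant $C$ such that the following holds for axisymmetric data with $\|u_0\|_2+\|B_0-B_*\|_X\leq\delta$, $\,0<\delta\leq1$.

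(i) For all $\nu,\eta\geq0$, every axisymmetric Leray--Hopf solution satisfies
\begin{equation}\label{resistive}
\|u(t)\|_2^2+\inf_{s\in\R}\|B(t)-\tau_sB_*\|_X^2\leq C(\delta+\eta t),\qquad\forall\,t\in[0,T].
\end{equation}

(ii) If such a solution satisfies $\inf_s\|B(t)-\tau_sB_*\|_2<\frac12\|B_*\|_2$ on $[0,T]$, then $\eta T\leq C$.

(iii) Let $(u,B)$ be a weak-$*$ limit in $L^\infty((0,\infty):L^2)$ of global axisymmetric Leray--Hopf solutions with these data and with $\eta_k\to0$. Then the bound in \eqref{ideal} holds for a.e. $t>0$.
\end{theorem}

\underline{Remarks}: (a) By (i) and (ii), the lifetime of the configuration is of exact order $1/\eta$, whatever the viscosity. This does not contradict \cite{Ka}, where the fluid fills a ball and boundary conditions are imposed.

(b) Prendergast's original problem concerns a self-gravitating liquid of unit density filling a moving domain $\Omega(t)$. There the ideal equations hold with $P$ replaced by $P+U$, where
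$$
U(x,t)=-G\int_{\Omega(t)}\frac{dx'}{|x-x'|},\qquad G>0 .
$$
The boundary moves with the fluid, $P=0$ and $B\cdot n=0$ on it, and $B=0$ outside. The ball $\Omega_*=\{|x|<\mu\}$ with $u=0$ and $B=B_*$ is an equilibrium for each $G$. Thus the next result allows any ratio of magnetic to gravitational energy.

\begin{theorem}\label{T4}
For every $G>0$ and $\epsilon>0$ there is $\delta>0$ with the following property. Consider a smooth axisymmetric solution of the free boundary problem on $[0,T]$, with $\overline{\Omega(0)}\subset\{|x|<2\mu\}$ diffeomorphic to a closed ball and $|\Omega(0)|=|\Omega_*|$. If
$$
\|u_0\|_{L^2(\Omega(0))}+\|B_0-B_*\|_2+|\Omega(0)\triangle\Omega_*|\leq\delta,
$$
then for all $t\in[0,T]$
$$
\|u(t)\|_{L^2(\Omega(t))}+\inf_{s\in\R}\big(\|B(t)-\tau_sB_*\|_2+|\Omega(t)\triangle(\Omega_*+se_3)|\big)\leq\epsilon .
$$
\end{theorem}

(c) Axial symmetry is used in an essential way, since $M$ is defined only in that class. Our results do not decide the stability of $B_*$ under general three dimensional perturbations.
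\vskip.1in

Section 2 collects the five dimensional formulation, the properties of $\varphi_*$ and the balance laws for the functionals \eqref{HMI}. Theorems \ref{T1}, \ref{T2}, \ref{T3} and \ref{T4} are then proved in sections 3, 4, 5 and 6, respectively.

\section{Preliminary Estimates}

An axisymmetric vector field $F$ is the orthogonal sum of its toroidal part $F_\tor=F_\theta e_\theta$ and its poloidal part $F_\pol=F_re_r+F_ze_z$. These are the odd and even parts of $F$ under the reflection $x_2\mapsto-x_2$. Hence the splitting commutes with convolution by radial kernels, toroidal fields are divergence free, and $\curl$ exchanges the two types.

We identify a function of $(r,z)$ with a function of $y=(y',z)\in\R^4\times\R$ by setting $r=|y'|$, and we call such functions on $\R^5$ invariant. Then $dy=\pi r^2dx$. The smooth compactly supported toroidal fields are the fields $\zeta K$ with $\zeta\in C_c^\infty(\R^5)$ invariant, and a computation gives
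\begin{equation}\label{five}
\begin{gathered}
\Delta_x(\zeta K)=(\Delta_y\zeta)K,\qquad K\times\curl(\zeta K)=\nabla_x(r^2\zeta),\\
\pi\int|\curl(\zeta K)|^2dx=\int|\nabla_y\zeta|^2dy .
\end{gathered}
\end{equation}
The fields $\curl(\zeta K)$ are dense among the poloidal divergence free fields in $L^2$. Indeed, one approximates by curls of test fields, averages over rotations, and keeps the toroidal part of the potential. Therefore each axisymmetric divergence free $B\in L^2$ can be written in a unique way as
$$
B=\curl(\varphi K)+gK,
$$
with $\varphi\in\dot H^1(\R^5)\subset L^{10/3}(\R^5)$ and $g\in L^2(\R^5)$ invariant. Its flux function satisfies
\begin{equation}\label{hardy}
\psi=r^2\varphi,\qquad\nabla\psi=K\times B,\qquad\|r^{-2}\psi\|_{L^2(\R^3)}\leq\|B\|_2,
\end{equation}
the last bound being Hardy's inequality in the variable $r$.

Norms of vector fields and of flux functions will be taken in $\R^3$, and those of $\varphi$, $g$ and their perturbations in $\R^5$. Thus $B\in X$ if and only if $\varphi\in H^1\cap L^1(\R^5)$, and in that case
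\begin{equation}\label{dict}
\begin{gathered}
\pi\|B\|_2^2=\|\nabla\varphi\|_2^2+\|g\|_2^2,\qquad\pi\He(B)=2\int\varphi g\,dy,\\
\pi M(B)=\|\varphi\|_1,\qquad\pi I(B)=\int\varphi\,dy .
\end{gathered}
\end{equation}
Since $\|\varphi\|_2\leq C\|B\|_X$, the functional $\F$ is Lipschitz on bounded subsets of $X$.

Let $\D=\{y\in\R^5:|y|<\mu\}$ and $V=|\D|=\pi m$. We have
$$
Y(\rho)=\sqrt{\pi/2}\,\rho^{-3/2}J_{3/2}(\rho),\qquad Y'(\rho)=-\sqrt{\pi/2}\,\rho^{-3/2}J_{5/2}(\rho),
$$
and $-\Delta_yY(|y|)=Y(|y|)$. So $Y$ decreases on $[0,\mu]$ and $Y'(\mu)=0$. Also $Y(\mu)<0$, because the first zero of $J_{3/2}$ is smaller than $\mu$. It follows that $\varphi_*\in C^{1,1}(\R^5)$, that $\varphi_*>0$ in $\D$, and that
\begin{equation}\label{EL}
-\Delta_y\varphi_*=\varphi_*-\mathbf 1_{\D}\qquad\text{in }\R^5 .
\end{equation}
By \eqref{five} this means that $\curl B_*=B_*-K$ for $|x|<\mu$, which gives \eqref{static}. Multiplying \eqref{EL} by $1$, by $\varphi_*$ and by $y\cdot\nabla\varphi_*$, and integrating, we get
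$$
\int\varphi_*\,dy=V,\qquad\|\nabla\varphi_*\|_2^2=\|\varphi_*\|_2^2-V,\qquad3\|\nabla\varphi_*\|_2^2=5\|\varphi_*\|_2^2-10V .
$$
Hence $\|\varphi_*\|_2^2=7V/2$ and $\|\nabla\varphi_*\|_2^2=5V/2$, which proves \eqref{values}. Accordingly, we introduce the normalized quantities
$$
n(f)=\frac{2\|f\|_2^2}{7V},\qquad d(f)=\frac{2\|\nabla f\|_2^2}{5V},\qquad l(f)=\frac{\|f\|_1}{V},
$$
which are all equal to $1$ at $\varphi_*$. In this notation the sharp Nash inequality reads as follows.

\begin{TB}$($\cite{CaLo}; see also \cite{BoDoSc}$)$
For every real $f\in H^1\cap L^1(\R^5)$
\begin{equation}\label{nash}
n(f)\leq d(f)^{5/7}\,l(f)^{4/7},
\end{equation}
with equality if and only if $f=\alpha\varphi_*(\lambda(\cdot-y_0))$ for some $\alpha\in\R$, $\lambda>0$, $y_0\in\R^5$.
\end{TB}

We need the compactness of optimizing sequences, which follows from a standard concentration argument.

\begin{lemma}\label{L1}
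If $n(f_k),\,d(f_k),\,l(f_k)\to1$, then there are $y_k\in\R^5$ such that, along a subsequence, $f_k(\cdot+y_k)$ converges in $H^1\cap L^1$ to $\varphi_*$ or to $-\varphi_*$.
\end{lemma}

\begin{proof}
Divide $\R^5$ into unit cubes $q$. By the H\"older and Sobolev inequalities, $\|f\|_{L^2(q)}^2\leq C\|f\|_{L^1(q)}^{4/7}\|f\|_{H^1(q)}^{10/7}$. Summing over $q$ we obtain
$$
\|f\|_2^2\leq C\,\sup_q\|f\|_{L^1(q)}^{2/7}\;\|f\|_1^{2/7}\,\|f\|_{H^1}^{10/7}.
$$
So, after translating and passing to a subsequence, $f_k\to f\neq0$ weakly in $H^1$, in $L^1_{loc}$ and a.e. By weak convergence and the Brezis--Lieb lemma,
$$
n(f_k-f)\to1-n(f),\qquad d(f_k-f)\to1-d(f),\qquad l(f_k-f)\to1-l(f).
$$
Put $\sigma=(5d(f)+4l(f))/9\in(0,1]$. Since $d^{5/7}l^{4/7}\leq((5d+4l)/9)^{9/7}$, applying \eqref{nash} to $f$ and to $f_k-f$ gives
$$
1\leq\sigma^{9/7}+(1-\sigma)^{9/7}.
$$
Hence $\sigma=1$, so $d(f)=l(f)=1$, the convergence is strong, and $n(f)=1$. By Theorem B, $f=\alpha\varphi_*(\lambda(\cdot-y_0))$, where $\lambda^2=d(f)/n(f)=1$ and $|\alpha|=1$.
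\end{proof}

Next we consider the quadratic form $Q(W)=\|\nabla W\|_2^2-\|W\|_2^2$.

\begin{lemma}\label{L2}
Let $W\in H^1_0(\D)$ be orthogonal in $L^2(\D)$ to $1,\partial_1\varphi_*,\dots,\partial_5\varphi_*$. If $Q(W)\leq0$, then $W=0$.
\end{lemma}

\begin{proof}
Write $W=W_0+W_1$, where $W_0$ is the spherical average of $W$. Then $Q(W)=Q(W_0)+Q(W_1)$. Let $j_{\beta,i}$ be the $i$-th positive zero of $J_\beta$. It is strictly increasing in $\beta>0$, and $\mu=j_{5/2,1}$.

On spherical harmonics of degree $\ell$, the Dirichlet eigenvalues of $-\Delta$ in $\D$ are $(j_{\ell+3/2,i}/\mu)^2$. For $\ell\geq1$ the smallest of them is $1$, and its eigenspace is spanned by the functions $\partial_j\varphi_*$. So $Q(W_1)>0$ unless $W_1=0$.

The radial Neumann eigenvalues are $0$ and $(j_{5/2,i}/\mu)^2$. Since $W_0$ has mean zero, $Q(W_0)\geq0$, with equality only for multiples of $Y(|y|)$. But $W_0$ vanishes on $\partial\D$ and $Y(\mu)\neq0$. So $Q(W_0)>0$ unless $W_0=0$.
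\end{proof}

The following lemma contains the balance laws. It uses only the induction equation. For the helicity balance of weak solutions in other settings see \cite{FaLi}, \cite{Ab}.

\begin{lemma}\label{L3}
Let $\eta\geq0$, and let $u,B\in L^\infty([0,T]:L^2)$ be axisymmetric and divergence free, with $B$ weakly continuous in $L^2$, $B(0)=B_0\in X$, and
$$
\partial_tB=\curl(u\times B)+\eta\Delta B,\qquad u\times B\in L^1([0,T]:L^2).
$$
If $\eta>0$ assume also that $\nabla B\in L^2([0,T]:L^2)$. Then for all $t\in[0,T]$ one has $B(t)\in X$,
\begin{equation}\label{MI}
M(B(t))\leq M(B_0),\qquad I(B(t))=I(B_0),
\end{equation}
and
\begin{equation}\label{hel}
\He(B(t))=\He(B_0)-2\eta\int_0^t\!\!\int B\cdot\curl B\,dx\,dt',
\end{equation}
where the last term is absent if $\eta=0$.
\end{lemma}

\begin{proof}
Let $F=u\times B$, write $(B_0)_\pol=\curl(\varphi_0K)$, and define
$$
a(t)=e^{\eta t\Delta}(\varphi_0K)+\int_0^te^{\eta(t-t')\Delta}F_\tor(t')\,dt'\ \in\ C([0,T]:L^2).
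$$
This field is toroidal. The poloidal part of Duhamel's formula for $B$ reads $B_\pol=\curl a$. Hence $a(t)=\varphi(t)K$, where $\varphi(t)\in H^1(\R^5)$ is the function associated with $B(t)$, and $\He(B)=2\int a\cdot B\,dx$.

Let a superscript $\varepsilon$ denote convolution with a radial mollifier. Then $a^\varepsilon$ and $B^\varepsilon$ are absolutely continuous in $t$ with values in $L^2$, and
$$
\begin{aligned}
\frac{d}{dt}\int a^\varepsilon\cdot B^\varepsilon
&=\int F^\varepsilon_\tor\cdot B^\varepsilon+\int\curl a^\varepsilon\cdot F^\varepsilon-2\eta\int\curl a^\varepsilon\cdot\curl B^\varepsilon\\
&=\int F^\varepsilon\cdot B^\varepsilon-\eta\int B^\varepsilon\cdot\curl B^\varepsilon .
\end{aligned}
$$
Here we used that $\int B^\varepsilon_\pol\cdot\curl B^\varepsilon=\int B^\varepsilon_\tor\cdot\curl B^\varepsilon$. Integrating in time, letting $\varepsilon\to0$ and using $F\cdot B=0$, we get \eqref{hel}.

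By \eqref{five} and \eqref{hardy}, the function $\varphi\in C([0,T]:L^2(\R^5))$ solves
$$
\partial_t\varphi=\eta\Delta_y\varphi+f,\qquad f=\frac{F\cdot K}{r^2}=-\frac{u\cdot\nabla\psi}{r^2}\in L^1([0,T]:L^2(\R^5)).
$$
Let $\chi=(1+(r^2+z^2)/R^2)^{-3}$, so that $\chi\in L^2(\R^5)$ and $|\Delta_y\chi|\leq CR^{-2}\chi$. We mollify the equation in $\R^5$, apply the chain rule to a smooth convex approximation of the absolute value, and pass to the limit. This gives Kato's inequality
\begin{equation}\label{kato}
\int|\varphi(t)|\chi\,dy\leq\int|\varphi_0|\chi\,dy+\int_0^t\!\!\int\big(\eta|\varphi|\Delta_y\chi+f\,\mathrm{sgn}(\varphi)\chi\big)dy\,dt' .
\end{equation}
Since $|\psi|=r|a|$ and $|\nabla\psi|\leq r|B|$, we have $\chi|\psi|\in H^1(\R^3)$. As $\dv u=0$,
$$
\int f\,\mathrm{sgn}(\varphi)\chi\,dy=-\pi\int\chi\,u\cdot\nabla|\psi|\,dx=\pi\int r|a|\,u\cdot\nabla\chi\,dx .
$$
The function $r|\nabla\chi|$ is bounded uniformly in $R$ and tends to zero pointwise as $R\to\infty$. So the last integral tends to zero in $L^1(0,T)$, by dominated convergence. Gronwall's lemma now gives
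$$
\int|\varphi(t)|\chi\,dy\leq e^{C\eta T/R^2}\big(\|\varphi_0\|_1+o(1)\big),
$$
and letting $R\to\infty$ we obtain the inequality in \eqref{MI}. Finally, \eqref{kato} holds as an identity if the absolute values and the sign are removed. Both terms in its time integral vanish as $R\to\infty$, so $I$ is conserved.
\end{proof}

For Theorem \ref{T4} we shall also use the following result of Burchard and Chambers on the Coulomb energy $\mathcal W(\Omega)=\iint_{\Omega\times\Omega}|x-x'|^{-1}dx\,dx'$.

\begin{TC}$($\cite{BuCh}$)$
There is $c>0$ such that every measurable $\Omega\subset\R^3$ with $|\Omega|=|\Omega_*|$ satisfies
$$
\mathcal W(\Omega_*)-\mathcal W(\Omega)\geq c\inf_{v\in\R^3}|\Omega\triangle(\Omega_*+v)|^2 .
$$
\end{TC}

\section{Proof of Theorem \ref{T1}}

From \eqref{dict} we have
\begin{equation}\label{F5}
\begin{aligned}
\pi\F(B)&=\|g-\varphi\|_2^2+Q(\varphi)+\frac{\|\varphi\|_1^2}{V}\\
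&=\|g-\varphi\|_2^2+\frac V2\big(5d(\varphi)+2l(\varphi)^2-7n(\varphi)\big).
\end{aligned}
\end{equation}
By \eqref{nash} and Young's inequality,
\begin{equation}\label{young}
7n\leq7d^{5/7}(l^2)^{2/7}\leq5d+2l^2,
\end{equation}
and the second inequality is strict unless $d=l^2$. Thus $\F\geq0$. By \eqref{values}, $\F(\alpha\tau_sB_*)=0$. So it suffices to prove \eqref{main}.

Let $\varrho(B)^2$ denote the infimum in \eqref{main}. If the estimate is false, there are $B_k\in X$ with
\begin{equation}\label{contra}
0\leq\F(B_k)<\frac1k\,\varrho(B_k)^2 .
\end{equation}
This property is not affected by translating $B_k$ along the axis or by multiplying it by a non-zero number. We shall pass to subsequences without further mention.

We first reduce to the case where $B_k\to B_*$. Normalize $\|B_k\|_X=1$. Then $\varrho(B_k)$ is bounded, so $\F(B_k)\to0$. By \eqref{F5},
$$
h_k:=g_k-\varphi_k\to0\qquad\text{in }L^2 .
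$$
The numbers $n(\varphi_k)$, $d(\varphi_k)$, $l(\varphi_k)$ converge to limits $n,d,l$ for which \eqref{young} is an equality. Hence $n=d=l^2$. If $l=0$, then $\|B_k\|_X\to0$, which is excluded. So Lemma \ref{L1} applies to $\varphi_k/l$, and in particular $I(B_k)/m\to\pm l$, with the sign of the limit in that lemma. Dividing $B_k$ by $I(B_k)/m$, we may assume that
$$
I(B_k)=m,\qquad h_k\to0\ \text{ in }L^2,\qquad\varphi_k-\varphi_*(\cdot-y_k)\to0\ \text{ in }H^1\cap L^1 .
$$
Write $y_k=(y_k',z_k)$. As $\varphi_k$ is even in $y'$, the last convergence also holds with $y_k$ replaced by $(-y_k',z_k)$. This forces $y_k'\to0$, and after a translation along the axis $\varphi_k\to\varphi_*$ in $H^1\cap L^1$.

For large $k$ the function $s\mapsto\|\varphi_k-\tau_s\varphi_*\|_2$ attains its minimum, at points which tend to zero. After one more translation, the minimum is attained at $s=0$. Then $w_k=\varphi_k-\varphi_*$ satisfies
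\begin{equation}\label{orth}
\int w_k\,dy=0,\qquad\int w_k\,\partial_j\varphi_*\,dy=0,\quad j=1,\dots,5 .
\end{equation}
Indeed, the first identity says that $I(B_k)=m$, the case $j=5$ follows from minimality, and the other cases follow from symmetry. Set
$$
\epsilon_k=\|w_k\|_{H^1}+\|w_k\|_1+\|h_k\|_2 .
$$
Then $\epsilon_k\to0$ and $0<\varrho(B_k)\leq\|B_k-B_*\|_X\leq C\epsilon_k$. So \eqref{contra} gives $\F(B_k)=o(\epsilon_k^2)$.

We now expand \eqref{F5}. Using $Q(\varphi_*)=-V$, the equation \eqref{EL}, and \eqref{orth},
$$
Q(\varphi_k)=-V-2\int_\D w_k+Q(w_k)=-V+2\int_{\D^c}w_k+Q(w_k).
$$
Let $f_-=\max(-f,0)$. Then $\|\varphi_k\|_1=V+2\int(\varphi_k)_-$, and $\varphi_k=w_k$ outside $\D$. Therefore
$$
\frac{\|\varphi_k\|_1^2}{V}\geq V+4\int_{\D^c}(w_k)_- .
$$
Since $w+2w_-=|w|$, adding these relations yields
\begin{equation}\label{expand}
\pi\F(B_k)\geq\|h_k\|_2^2+Q(w_k)+2\int_{\D^c}|w_k| .
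\end{equation}
The last term is of first order in $w_k$, and it will produce a Dirichlet condition on $\partial\D$. With $W_k=w_k/\epsilon_k$, \eqref{expand} becomes
\begin{equation}\label{scaled}
\frac{\|h_k\|_2^2}{\epsilon_k^2}+\|\nabla W_k\|_2^2+\frac{2}{\epsilon_k}\int_{\D^c}|W_k|\leq\|W_k\|_2^2+o(1)\leq1+o(1).
\end{equation}
Thus $W_k\to0$ in $L^1(\D^c)$. The sequence is bounded in $H^1\subset L^{10/3}$, so it also tends to zero in $L^2(\D^c)$. By Rellich's theorem, $W_k\to W$ weakly in $H^1(\R^5)$ and strongly in $L^1\cap L^2(\R^5)$, with $W\in H^1_0(\D)$.

The limit satisfies the conditions \eqref{orth}, and $Q(W)\leq0$ by \eqref{scaled}. Lemma \ref{L2} gives $W=0$. Going back to \eqref{scaled}, we conclude that
$$
1=\|W_k\|_{H^1}+\|W_k\|_1+\frac{\|h_k\|_2}{\epsilon_k}\longrightarrow0 .
$$
This contradiction proves the theorem. \qed

\section{Proof of Theorem \ref{T2}}

The datum need not belong to $X$. We shall cut out of the solution a bounded flux tube which moves with the fluid, and apply Theorem \ref{T1} to the field inside it.

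Since $B_*=0$ for $|x|\geq\mu$, there is $R\in(\mu,\mu+1)$ such that $\int_{|x|=R}|B_0|^2dS\leq\delta^2$. At a point of this sphere, $2\pi\psi_0$ is the flux of $B_0$ through the corresponding polar cap. Hence
$$
|\psi_0|<\kappa:=(\mu+1)\delta\qquad\text{on }\{|x|=R\}.
$$
So the function
$$
\widetilde\psi_0=\mathbf 1_{\{|x|<R\}}\max(\psi_0-\kappa,0)
$$
is Lipschitz, has compact support, and vanishes near the axis.

Let $\Phi_t$ be the flow of $u$, which is bi-Lipschitz and preserves volume. Define
$$
\widetilde\psi(t)=\widetilde\psi_0\circ\Phi_t^{-1},\qquad\widetilde B(t)=\mathbf 1_{\{\widetilde\psi(t)>0\}}\,B(t).
$$
Integrating the $z$ component of the induction equation against $r\,dr$ gives $\partial_t\psi+u\cdot\nabla\psi=0$. Therefore $\widetilde\psi=\psi-\kappa$ on the open set $\{\widetilde\psi>0\}$, while $\nabla\widetilde\psi=0$ a.e. on its complement. In view of \eqref{hardy},
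$$
\partial_t\widetilde\psi+u\cdot\nabla\widetilde\psi=0,\qquad B\cdot\nabla\widetilde\psi=0\qquad\text{a.e.}
$$
It follows that, for each smooth function $\beta$, the field $\beta(\widetilde\psi)B$ is divergence free and solves the ideal induction equation with velocity $u$. Letting $\beta$ increase to $\mathbf 1_{(0,\infty)}$, we see that the same is true of $\widetilde B\in C([0,T]:L^2)$. Its flux function is $\widetilde\psi$, so $\widetilde B_0\in X$ and Lemma \ref{L3} applies to $\widetilde B$.

Next we compute the invariants of $\widetilde B_0$. As $\psi_*\geq0$, we have $|\widetilde\psi_0-\psi_*|\leq|\psi_0-\psi_*|+\kappa$ for $|x|<R$. Also $0\leq\widetilde\psi_0\leq|\psi_0|$. Thus \eqref{hardy} gives
$$
\|\widetilde\psi_0-\psi_*\|_1\leq C\delta,\qquad\|r^{-1}\widetilde\psi_0\|_2\leq C .
$$
Consequently
\begin{equation}\label{inv}
\begin{aligned}
M(\widetilde B_0)&=I(\widetilde B_0)=m+O(\delta),\\
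\He(\widetilde B_0)&=2\int\frac{\widetilde\psi_0}{r}\,(B_0-B_*)_\theta\,dx+2\int\widetilde\psi_0\,\varphi_*\,dx=7m+O(\delta).
\end{aligned}
\end{equation}

In the class under consideration $\partial_tu$ and $\partial_tB$ belong to $L^\infty([0,T]:L^2)$, and the energy is conserved. The fields $\widetilde B$ and $B-\widetilde B$ are carried by disjoint sets. So Lemma \ref{L3} and \eqref{inv} yield
$$
\begin{aligned}
&\|u(t)\|_2^2+\|B(t)-\widetilde B(t)\|_2^2+\F(\widetilde B(t))\\
&\qquad\leq\|u_0\|_2^2+\|B_0\|_2^2-\He(\widetilde B_0)+\frac{M(\widetilde B_0)^2}{m}\leq6m-7m+m+C\delta=C\delta .
\end{aligned}
$$
Since $I(\widetilde B(t))/m=1+O(\delta)$, Theorem \ref{T1} gives $\inf_s\|\widetilde B(t)-\tau_sB_*\|_2^2\leq C\delta$, and \eqref{ideal} follows. \qed

\section{Proof of Theorem \ref{T3}}

Let $E_0=\|u_0\|_2^2+\|B_0\|_2^2$, which is bounded by an absolute constant. Since $\|u\times B\|_2\leq C\|u\|_{H^1}\|B\|_{H^1}$, Lemma \ref{L3} applies. Let $J=\curl B$, so that $\|J\|_2=\|\nabla B\|_2$. Combining \eqref{energy}, \eqref{MI} and \eqref{hel}, we find
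\begin{equation}\label{lyap}
\begin{aligned}
\|u(t)\|_2^2+\F(B(t))&\leq\|u_0\|_2^2+\F(B_0)+2\eta\int_0^t\!\!\int\big(B\cdot J-|J|^2\big)dx\,dt'\\
&\leq\|u_0\|_2^2+\F(B_0)+\tfrac12\,\eta\,t\,E_0 ,
\end{aligned}
\end{equation}
because $B\cdot J-|J|^2\leq|B|^2/4$. The functional $\F$ vanishes at $B_*$ and is Lipschitz on bounded sets, so $\F(B_0)\leq C\delta$. Moreover, $|I(B(t))-m|\leq\delta$. Part (i) now follows from \eqref{lyap} and Theorem \ref{T1}.

For the other two parts, let $b=\|B_*\|_2$ and fix $Z\in C_c^\infty(\R^3:\R^3)$ such that $\xi=\curl Z$ satisfies
$$
\|\xi\|_2=1,\qquad\langle B_*,\xi\rangle\geq\tfrac34\,b .
$$
If $\|B(t)-\tau_sB_*\|_2\leq b/2$, then
$$
b/4\leq\langle B(t),\tau_s\xi\rangle=\langle J(t),\tau_sZ\rangle\leq\|Z\|_2\,\|\nabla B(t)\|_2 .
$$
Inserting this in \eqref{energy} gives $\eta T\leq C$, which is (ii).

We turn to (iii). Let $(u^k,B^k)$ be the approximating solutions and fix $T>0$. For large $k$ we have $\eta_k\leq1$ and $\eta_kT\leq\delta$. By (i), there are $s_k(t)\in\R$, with $s_k(0)=0$, such that
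\begin{equation}\label{sk}
\|u^k(t)\|_2^2+\|B^k(t)-\tau_{s_k(t)}B_*\|_2^2\leq C_1\delta,\qquad t\in[0,T],
\end{equation}
where $C_1$ is absolute. The bound on $u^k$ passes to the limit. For the magnetic field we have to show that $s_k(t)$ does not escape to infinity. We may assume that $C_1\delta\leq(b/4)^2$, since otherwise the conclusion follows from \eqref{energy}.

The induction equation and the bound $\|u^k\times B^k\|_1\leq E_0$ show that the functions
$$
p_{k,s}(t)=\langle B^k(t),\tau_s\xi\rangle
$$
are Lipschitz, with a constant $C_2$ independent of $k$ and $s$. Choose $R_0$ so that $B_*$ and $\tau_s\xi$ have disjoint supports for $|s|\geq R_0$. Let $t,t'\in[0,T]$ and $s=s_k(t)$. By \eqref{sk} we have $p_{k,s}(t)\geq b/2$, whereas $p_{k,s}(t')\leq b/4$ if $|s_k(t')-s|\geq R_0$. Hence
$$
|s_k(t')-s_k(t)|<R_0\qquad\text{whenever}\qquad|t-t'|<\frac{b}{4C_2},
$$
and so $|s_k(t)|\leq C(1+t)$.

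The same Lipschitz bound holds for any fixed test field in place of $\xi$. Thus, after modifying $B$ on a null set of times, $B^k(t)\rightharpoonup B(t)$ in $L^2$ for every $t$. Given $t$, we take a subsequence along which $s_k(t)\to s$ and obtain from \eqref{sk} that $\|B(t)-\tau_sB_*\|_2^2\leq C_1\delta$. As $T$ was arbitrary, this proves (iii). \qed

\section{Proof of Theorem \ref{T4}}

In this section the constants may depend on $G$, and $\delta\leq1$. The domain $\Omega(t)$ is a smooth ball, so in it $u=\curl(f_1K)+f_2K$ with $f_1,f_2$ smooth. Extending these two functions, we extend $u$ to an axisymmetric divergence free field in $L^\infty([0,T]:L^2\cap L^\infty(\R^3))$. The field $B$ is tangent to a boundary which moves with $u$. Hence its extension by zero is divergence free and solves the ideal induction equation in $\R^3$.

By \eqref{hardy}, $\psi_0$ is constant for $|x|>2\mu$, and this constant is zero because $\psi_0$ vanishes on the axis. The last bound in \eqref{hardy} then gives $\|B_0-B_*\|_X\leq C\delta$. So Lemma \ref{L3} applies, and $\F(B_0)\leq C\delta$. The Newtonian potentials of sets of a given volume are uniformly bounded, so we also have $\mathcal W(\Omega_*)-\mathcal W(\Omega(0))\leq C\delta$.

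Smooth solutions conserve the volume of $\Omega(t)$ and the energy
$$
\|u(t)\|_{L^2(\Omega(t))}^2+\|B(t)\|_2^2-G\,\mathcal W(\Omega(t)).
$$
Together with Lemma \ref{L3}, this gives
$$
\|u(t)\|_{L^2(\Omega(t))}^2+\F(B(t))+G\big(\mathcal W(\Omega_*)-\mathcal W(\Omega(t))\big)\leq C\delta .
$$
By Theorem \ref{T1} and Theorem C, the three terms are non-negative, and for each $t$ there are $s\in\R$ and $v\in\R^3$ such that
\begin{equation}\label{centers}
\|u(t)\|_{L^2(\Omega(t))}^2+\|B(t)-\tau_sB_*\|_2^2+|\Omega(t)\triangle(\Omega_*+v)|^2\leq C\delta .
\end{equation}

It remains to compare the two centers. The function
$$
\omega(v')=\int_{\R^3\setminus(\Omega_*+v')}|B_*|^2dx
$$
is continuous and equals $\|B_*\|_2^2$ for $|v'|\geq2\mu$. It is positive for $v'\neq0$, because $B_*\neq0$ a.e. in $\Omega_*$. Since $B(t)=0$ outside $\Omega(t)$, \eqref{centers} yields
$$
\omega(v-se_3)\leq\|B(t)-\tau_sB_*\|_2^2+\|B_*\|_\infty^2\,|\Omega(t)\setminus(\Omega_*+v)|\leq C\delta^{1/2}.
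$$
Therefore $|v-se_3|\to0$ as $\delta\to0$, uniformly with respect to $t$ and to the solution. Inserting this in \eqref{centers} completes the proof. \qed

\end{document}
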